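# Hitting Families and $Q^+$ Ideals in the Laver Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that in the Laver model an arbitrary ideal on $\omega$ is $Q^+$ if and only if none of its restrictions to a positive set is $\omega$-hitting. It follows that the existence of an $\omega$-hitting $Q^+$ ideal, or of an $\omega$-hitting weakly selective ideal, is independent of ZFC. The proof rests on a covering theorem for $\omega$-hitting families, which in turn uses a preservation theorem for iterated Laver forcing. We then deduce that in the same model every $T_1$ space of countable strong fan tightness has the Pytkeev property.

## Introduction

This paper is concerned with a dichotomy for analytic ideals and with the extent to which it can hold for all ideals in a model of ZFC. Our ideals are proper and contain the finite sets, and a set is *positive* if it is not in the ideal. A *selector* of a partition is a set meeting each piece in at most one point. An ideal is $Q^+$ if every partition of a positive set into finite pieces has a positive selector. It is *weakly selective* if the same holds for partitions into pieces from the ideal. A family $\mathcal H\subseteq\mathcal P(\omega)$ is *$\omega$-hitting* if for every sequence $(X_n:n<\omega)$ of infinite sets, some $H\in\mathcal H$ has infinite intersection with each $X_n$. The dichotomy is due to Hrušák, Meza-Alcántara, Thümmel and Uzcátegui:

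**Theorem ([HMTU]):** An analytic ideal $\mathcal I$ on $\omega$ satisfies exactly one of the following:

a. $\mathcal I$ is not $\omega$-hitting.

b. $\mathcal{ED}_{fin}\le_{KB}\mathcal I$, that is, some partition of $\omega$ into finite sets has all of its selectors in $\mathcal I$.

Applied to restrictions, this says that an analytic ideal is $Q^+$ if and only if it has no $\omega$-hitting restriction to a positive set. We shall call this equivalence the *hereditary form* of the dichotomy. It holds for all ideals precisely when there is no $\omega$-hitting $Q^+$ ideal.

The dual of a $Q$-point is an $\omega$-hitting $Q^+$ ideal, so the first step towards the consistency of the hereditary form is Miller's theorem ([Mi]) that the Laver model has no $Q$-points. Further steps were taken by Dow, Figueroa-Sierra, Guzmán and Hrušák ([DFGH]). They showed that in the Laver model every tall $P$-ideal satisfies (b), and that consistently every $Q^+$ ideal is meager. These results deal with two standard classes of $\omega$-hitting ideals and leave the general case open. The same paper refutes in ZFC the extension to all ideals of the Category Dichotomy of [Hr], to which every $\omega$-hitting weakly selective ideal is a counterexample. More recently, Guzmán and Navarro-Castillo ([GN]) proved the theorem above for all ideals in Solovay's choiceless model, and noted that its consistency for all ideals with ZFC was unknown.

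We shall settle the problem for the hereditary form: it holds for every ideal in the Laver model (Theorem E), and is therefore independent of ZFC. The non-hereditary form is obtained here only for rapid$^+$ ideals, $P$-ideals and non-meager ideals. The main step is a covering theorem for arbitrary $\omega$-hitting families (Theorem C).

The argument of [Mi] requires a single member of the ideal to contain many finite sets of unbounded size, and an $\omega$-hitting ideal need not have such a member. We get around this by using two Laver reals. The first one puts into the ideal all sufficiently sparse sets of an intermediate model. We show that these sets have the required property inside every sparse set added later, so that Miller's argument can be applied there to a second Laver real. The last section gives an application to topological spaces.

## Thin sets in a Laver extension

Here we shall prove two covering results for a single Laver real. Both come from an analysis of names which is essentially that of [La] and [Mi].

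Conditions in Laver forcing $\mathbb L$ are trees $T$ of strictly increasing finite sequences of integers that have a stem, such that every node extending the stem has infinitely many immediate successors. We write $T^+$ for the set of nodes extending the stem, including the stem itself, and $T_t$ for the subtree of nodes comparable with $t$. We write $S\le T$ if $S\subseteq T$, and $S\le_0T$ if in addition the stems agree. The generic real is denoted by $\ell$, and we set $\ell(-1)=\max(\emptyset)=0$. We shall use *pure decision* ([La]): if $T$ forces that $\dot x$ belongs to a given finite set, then some $S\le_0T$ decides $\dot x$.

A *block family* is an infinite family of pairwise disjoint nonempty finite sets whose sizes are bounded. We say that $\mathcal H$ is *block-hitting on $B$* if for every sequence $(Y_n:n<\omega)$ of block families consisting of subsets of $B$, some $H\in\mathcal H$ includes infinitely many members of each $Y_n$. The bound on the sizes may depend on $n$.

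**Theorem A:** Let $\ell$ be a Laver real over $V$, let $\mathcal H\in V$ be a family of subsets of $\omega$ and let $C\in V[\ell]$ be a subset of $\omega$. Each of the following implies that $C\subseteq^*H$ for some $H\in\mathcal H$:

a. $\mathcal H$ is $\omega$-hitting in $V$, and $|C\cap[\ell(n-1),\ell(n+1))|\le1$ for all $n<\omega$.

b. There are $B,h\in V$ such that $\mathcal H$ is block-hitting on $B$ in $V$, $C\subseteq B$, and $|C\cap\ell(n)|\le h(n)$ for all $n<\omega$.

**Proof:** We first put a name for $C$ into a normal form.

**Definition A.1:** A *reading* of a name $\dot C$ on a condition $T$ is a map $c:T^+\to[\omega]^{<\omega}$ with the properties below. For $t\in T^+$ and $t^\frown k\in T$, we call $c(t^\frown k)\setminus c(t)$ the *increment* at $t^\frown k$.

a. If $t\subseteq u$ then $c(t)\subseteq c(u)$.

b. $T$ forces that $\dot C=\bigcup\{c(t):t\in T^+,\ t\subseteq\ell\}$.

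c. For every $t\in T^+$, the increments at distinct immediate successors of $t$ are disjoint, and their sizes are bounded.

d. For $t\in T^+$ and $t^\frown k\in T$, the condition $T_{t^\frown k}$ forces that the increment at $t^\frown k$ is included in $[\ell(|t|-1),\ell(|t|+1))$.

A reading on $T$ restricts to a reading on every $S\le_0T$.

**Claim A.2:** If $h:\omega\to\omega$ and $T$ forces that $|\dot C\cap\ell(n)|\le h(n)$ for all $n$, then $\dot C$ has a reading on some $S\le_0T$.

**Proof:** Go through the levels of $T^+$ in order, and use pure decision above each node $t$ to decide $\dot C\cap\max(t)$. The step at level $n$ removes no node of length at most $n$, so the result is a condition. We may therefore assume that there are sets $d(t)$ with
$$T_t\Vdash\dot C\cap\max(t)=d(t)\qquad(t\in T^+).$$
If $t\subseteq u$, then $d(u)\cap\max(t)=d(t)$.

For fixed $t$, the sets $d(t^\frown k)$ have size at most $h(|t|)$. By the $\Delta$-system lemma for sets of bounded size, we can thin out the successors of each node so that, for some set $c(t)$,
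$$d(t^\frown j)\cap d(t^\frown k)=c(t)$$
whenever $j\ne k$ and both successors remain. In the resulting tree,
$$d(t)\subseteq c(t)\subseteq d(t^\frown k)\quad\text{and}\quad c(t)\cap\max(t)=d(t).$$
This gives clauses (a) and (b).

For clause (d), let $u=t^\frown k$ and let $v$ be any immediate successor of $u$. Then $c(u)\subseteq d(v)\subseteq\max(v)$, and $c(u)\cap\max(t)=d(t)\subseteq c(t)$.

Finally, the increments at the successors of $t$ have size at most $h(|t|+1)$. If $x<k$ belongs to the increment at $t^\frown k$, then $x\in d(t^\frown k)\setminus c(t)$, which can happen for at most one $k$. So each integer lies in only finitely many of these increments. Thinning out the successors of each node once more, we make the increments pairwise disjoint. $\square$

We now prove the theorem by a density argument. Suppose that $T$ forces hypothesis (a) for $\dot C$, or forces hypothesis (b) with fixed $B$ and $h$. In case (a), the hypothesis of Claim A.2 holds with $h(n)=n+1$. So in both cases $\dot C$ has a reading $c$ on some $S\le_0T$.

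For $t\in S^+$, let $Y_t$ be the set of nonempty increments at the immediate successors of $t$. Each $Y_t$ is either finite or a block family. In case (a), its members are singletons by A.1(b) and A.1(d). In case (b), they are subsets of $B$ by A.1(b). Hence some $H\in\mathcal H$ includes infinitely many members of every infinite $Y_t$.

Every $t\in S^+$ now has infinitely many immediate successors whose increment is included in $H$. Indeed, when $Y_t$ is finite, almost all of the increments are empty. Keeping only these successors, we get $S'\le_0S$ forcing $\dot C\subseteq c(s)\cup H$, where $s$ is the stem. Theorem A follows. $\square$

## Sparse sets and iterated Laver forcing

Given $f:\omega\to\omega$, call a set *$f$-sparse* if $f(x)<y$ for any two of its elements $x<y$. An *$f$-family* is a block family whose members are $f$-sparse. Our aim now is to show that the $f$-sparse sets of the ground model remain block-hitting on every $f$-sparse set added by a Laver iteration.

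The argument is modelled on Dow's proof ([Do]) that such iterations preserve $\omega$-splitting families, which covers the case of one-element blocks. The additional difficulty is that different elements of a block may be decided at different nodes of a condition, and all of them have to be put into the same ground model set.

**Theorem B:** Let $f\in V$, and let $V[G]$ be an extension of $V$ by a countable support iteration of Laver forcing. For every sequence $(Y_n:n<\omega)\in V[G]$ of $f$-families, there is an $f$-sparse set $A\in V$ that includes infinitely many members of each $Y_n$.

**Proof:** Throughout the proof, $N$ is a countable elementary submodel of a sufficiently large $H(\theta)$, with $f\in N$.

**Definition B.1:** A set $A\subseteq\omega$ *covers* $N$ if every $f$-family in $N$ has a member included in $A$.

Cofinite subfamilies of an $f$-family in $N$ are again in $N$, so such an $A$ includes infinitely many members of each $f$-family in $N$.

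**Observation B.2:** Some $f$-sparse set covers $N$.

**Proof:** Enumerate the $f$-families in $N$. Choose a member of each in turn, lying above $x$ and $f(x)$ for all $x$ in the members chosen earlier, and take the union. $\square$

A *front* of a condition $S$ is a set of pairwise incomparable nodes of $S^+$ that is met by every branch of $S$. If $\Phi$ is a front of $S$ and $S'\le_0S$, then $\Phi\cap S'$ is a front of $S'$. Fronts can also be glued: if for each $t\in\Phi$ we have $S^t\le_0S_t$ with a front $\Phi^t$, then $\bigcup_{t\in\Phi}S^t\le_0S$, and $\bigcup_{t\in\Phi}\Phi^t$ is a front of this condition. The next fact is standard.

**Observation B.3:** If $D\subseteq\mathbb L$ is open dense and $T\in\mathbb L$, then some $S\le_0T$ has a front $\Phi$ with $S_t\in D$ for all $t\in\Phi$.

**Proof:** Call $t\in T^+$ *bad* if the statement fails for $T_t$. By gluing, all but finitely many immediate successors of a bad node are bad. If the stem is bad, we therefore get $T'\le_0T$ such that all nodes of $(T')^+$ are bad. Take $R\le T'$ in $D$, with stem $t$. Then $R$ and its front $\{t\}$ show that $t$ is not bad, a contradiction. $\square$

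**Claim B.4:** If $A$ covers $N$ and $T\in\mathbb L\cap N$, then some $(N,\mathbb L)$-generic $S\le T$ forces that $A$ covers $N[\dot G]$.

**Proof:** Say that $E\subseteq\mathbb L\cap N$ is *reachable* if for every $R\in\mathbb L\cap N$ there is $S\le_0R$ with a front $\Phi$ such that $S_t\in E$ for all $t\in\Phi$. The condition $S$ itself need not be in $N$. By Observation B.3 and elementarity, $D\cap N$ is reachable for every open dense $D\in N$.

Let $\dot Y\in N$ be a name for an $f$-family. We shall show that the set
$$E_{\dot Y}=\{R\in\mathbb L\cap N:\text{ there is a finite }F\subseteq A\text{ such that }R\Vdash F\in\dot Y\}$$
is reachable as well.

Fix $R\in\mathbb L\cap N$, with stem $s$. The conditions that force, for some specific $m$, that $\dot Y$ has infinitely many members of size $m$ form an open dense set in $N$. Passing to a front and gluing, we may assume that $R$ is such a condition, for a fixed $m$.

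Working in $N$, choose for each $j<\omega$ a name $\dot F_j$ such that
$$R\Vdash\dot F_j\in\dot Y,\quad|\dot F_j|=m,\quad\min(\dot F_j)\ge j.$$
Apply Observation B.3 and then Claim A.2. We get $R^j\le_0R$, a front $\Phi^j$ of $R^j$ and a reading $c_j$ of $\dot F_j$ on $R^j$, such that $R^j_t$ decides $\dot F_j$ for each $t\in\Phi^j$. The whole sequence of these objects is chosen in $N$. Since $R^j_t\Vdash c_j(t)\subseteq\dot F_j$, every $c_j(t)$ is $f$-sparse, has size at most $m$ and has no element below $j$.

We note that if $t\in\Phi^j$ and $R^j_t\Vdash\dot F_j=F$, then $F=c_j(t)$. Indeed, all increments above $t$ are subsets of the finite set $F$. By A.1(c), every node extending $t$ therefore has infinitely many immediate successors with empty increment. So some extension of $R^j_t$ forces $\dot F_j=c_j(t)$.

Next, there is $j$ with $c_j(s)\subseteq A$. This is clear if some $c_j(s)$ is empty. Otherwise $\{c_j(s):j<\omega\}$ contains an $f$-family, which can be chosen in $N$, and we use the fact that $A$ covers $N$. Fix such a $j$.

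For each $t\in(R^j)^+$, the set of nonempty increments at the immediate successors of $t$ belongs to $N$, and it is either finite or an $f$-family. Hence infinitely many of these successors have increment included in $A$. Define $S\le_0R^j$ by keeping only those successors at the nodes strictly below $\Phi^j$, and keeping all successors at the other nodes. Then $\Phi^j\cap S$ is a front of $S$. For $t$ in this front we have $c_j(t)\subseteq A$, and $S_t=R^j_t\in N$ forces $c_j(t)\in\dot Y$. Thus $E_{\dot Y}$ is reachable.

Now let $(E_n:n<\omega)$ list all the sets $D\cap N$ and $E_{\dot Y}$ considered above. We construct conditions $S^n$ with fronts $\Phi_n$ such that $S^n_t\in N$ for all $t\in\Phi_n$. Let $S^0=T$, and let $\Phi_0$ consist of its stem. Given $S^n$ and $\Phi_n$, apply the reachability of $E_n$ to $S^n_u$ for every immediate successor $u$ of a node in $\Phi_n$. Gluing the results, we get $S^{n+1}\le_0S^n$ and a front $\Phi_{n+1}$ with $S^{n+1}_t\in E_n$ for all $t\in\Phi_{n+1}$.

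Nodes of $\Phi_n$ have length at least $n$, so this step removes no node of length at most $n$. Therefore $S=\bigcap_nS^n$ is a condition.

If $S'\le S$, then a branch of $S'$ passes through some $t\in\Phi_{n+1}$, and $S'_t\le S^{n+1}_t\in E_n$. So each $E_n$ is predense below $S$. This means that $S$ is $(N,\mathbb L)$-generic and forces that $A$ covers $N[\dot G]$. $\square$

We turn to the iteration $(\mathbb P_\gamma:\gamma\le\delta)$. Assume that it belongs to $N$ and that $A$ covers $N$. For $\alpha\le\delta$ in $N$, call $q\in\mathbb P_\alpha$ *good* if it is $(N,\mathbb P_\alpha)$-generic and forces that $A$ covers $N[\dot G_\alpha]$. The next claim adds one step to Shelah's proof that properness is preserved (see [Ab]).

**Claim B.5:** Let $\alpha\le\gamma\le\delta$ be in $N$. Suppose that $q\in\mathbb P_\alpha$ is good and that $\dot p$ is a $\mathbb P_\alpha$-name such that $q$ forces $\dot p\in\mathbb P_\gamma\cap N$ and $\dot p{\restriction}\alpha\in\dot G_\alpha$. Then there is a good $r\in\mathbb P_\gamma$ such that $r{\restriction}\alpha=q$ and $r\Vdash\dot p\in\dot G_\gamma$.

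**Proof:** We argue by induction on $\gamma$, and may assume that $\alpha<\gamma$.

**Case I, $\gamma=\beta+1$:** By induction, extend $q$ to a good $q'\in\mathbb P_\beta$ that forces $\dot p{\restriction}\beta\in\dot G_\beta$. In an extension $V[G_\beta]$ with $q'\in G_\beta$, apply Claim B.4 to $N[G_\beta]$ and the Laver condition given by $p(\beta)$. Let $r$ be $q'$ followed by a name for the resulting condition.

**Case II, $\gamma$ is a limit ordinal:** Let $\alpha=\alpha_0<\alpha_1<\dots$ be a cofinal sequence in $N\cap\gamma$. Let $(D_n:n<\omega)$ list the open dense subsets of $\mathbb P_\gamma$ in $N$, and let $(\dot Y_n:n<\omega)$ list the $\mathbb P_\gamma$-names for $f$-families in $N$. Starting from $q_0=q$ and $\dot p_0=\dot p$, we construct good conditions $q_n\in\mathbb P_{\alpha_n}$ and $\mathbb P_{\alpha_n}$-names $\dot p_n$ such that:

a. $q_{n+1}{\restriction}\alpha_n=q_n$.

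b. $q_n$ forces that $\dot p_n\in\mathbb P_\gamma\cap N$ and $\dot p_n{\restriction}\alpha_n\in\dot G_{\alpha_n}$.

c. $q_{n+1}$ forces that $\dot p_{n+1}\le\dot p_n$, that $\dot p_{n+1}\in D_n$, and that $\dot p_{n+1}\Vdash_{\mathbb P_\gamma}F\in\dot Y_n$ for some finite $F\subseteq A$.

Given $q_n$ and $\dot p_n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$, and let
$$\mathbb Q=\{p\in\mathbb P_\gamma:p{\restriction}\alpha_n\in G_{\alpha_n}\}.$$
Every dense subset of $\mathbb P_\gamma$ from $V$ meets $\mathbb Q$ in a dense set. So there is $p^0\le p_n$ in $\mathbb Q\cap D_n$ that decides a bound on the sizes of the members of $\dot Y_n$. We can continue with $p^0\ge p^1\ge\dots$ in $\mathbb Q$ and finite sets $F_i$ $(i\ge1)$ such that $p^i\Vdash F_i\in\dot Y_n$ and $\max(F_i)<\min(F_{i+1})$.

By elementarity, these sequences can be chosen in $N[G_{\alpha_n}]$. Then $\{F_i:i\ge1\}$ is an $f$-family in that model, so $F_i\subseteq A$ for some $i$. Since $q_n$ is $(N,\mathbb P_{\alpha_n})$-generic, $p^i\in N[G_{\alpha_n}]\cap V=N$. Let $\dot p_{n+1}$ be a $\mathbb P_{\alpha_n}$-name for this $p^i$. The induction hypothesis for $\alpha_{n+1}$, applied to $q_n$ and $\dot p_{n+1}{\restriction}\alpha_{n+1}$, gives $q_{n+1}$.

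Let $r=\bigcup_nq_n$, with trivial values on the remaining coordinates. Suppose that $r\in G_\gamma$. By (b) and (c), $p_n{\restriction}\alpha_k\in G_{\alpha_k}$ for all $k\ge n$. The support of $p_n$ is included in $N\cap\gamma$, and so, as in the usual proof of properness, $p_n\in G_\gamma$. By (c), $r$ is good. $\square$

To finish, let $p\in\mathbb P_\delta$ force that $(\dot Y_n:n<\omega)$ is a sequence of $f$-families. Take $N$ containing all of these objects, and an $f$-sparse $A$ that covers $N$. Claim B.5, with $\alpha=0$ and $\gamma=\delta$, gives an extension of $p$ forcing that $A$ covers $N[\dot G]$. This extension forces that $A$ includes infinitely many members of each $\dot Y_n$, and Theorem B follows by density. $\square$

## Hitting families in the Laver model

We shall now combine the two previous sections. The *Laver model* is the extension $V[G]$ of a model $V$ of CH by the countable support iteration $\mathbb P_{\omega_2}$ of Laver forcing. Write $V_\alpha=V[G_\alpha]$, and let $\ell_\alpha$ be the Laver real with $V_{\alpha+1}=V_\alpha[\ell_\alpha]$.

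A *weight* is a function $w:\omega\to(0,1]$ that tends to $0$, and we put
$$\mathrm{Sum}(w)=\Big\{C\subseteq\omega:\sum_{x\in C}w(x)<\infty\Big\}.$$
When $\omega\notin\mathrm{Sum}(w)$, this is a *tall summable ideal*.

**Theorem C (Laver model):** For every $\omega$-hitting family $\mathcal H$ there is $f:\omega\to\omega$ with the following property. For every $f$-sparse set $B$ there is a weight $w$ such that every subset of $B$ in $\mathrm{Sum}(w)$ is almost included in a member of $\mathcal H$.

**Proof:** We use the following well-known properties of the iteration.

**Fact C.1 ([La], [BJ], [Ab]):**

a. $\mathbb P_{\omega_2}$ is proper and $\aleph_2$-cc, and CH holds in $V_\alpha$ for $\alpha<\omega_2$. If $\alpha\le\omega_2$ has uncountable cofinality, then every real of $V_\alpha$ is in $V_\beta$ for some $\beta<\alpha$.

b. For $\alpha<\beta\le\omega_2$, the model $V_\beta$ is an extension of $V_\alpha$ by a countable support iteration of Laver forcing.

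c. (The Laver property.) Let $(E_n:n<\omega)\in V_\alpha$ be a sequence of finite sets, and let $e\in\prod_nE_n$ be in $V[G]$. Then there is $(W_n:n<\omega)\in V_\alpha$ such that $e(n)\in W_n\subseteq E_n$ and $|W_n|\le2^n$ for all $n$.

We also need the usual reflection argument, as in [BS].

**Observation C.2:** If $\mathcal H$ is $\omega$-hitting in $V[G]$, then for some $\alpha<\omega_2$ the family $\mathcal H\cap V_\alpha$ belongs to $V_\alpha$ and is $\omega$-hitting there. The same holds with "block-hitting on $\omega$" in place of "$\omega$-hitting".

**Proof:** In $V$, fix a name $\dot{\mathcal H}$ and, for each $\beta<\omega_2$, $\mathbb P_\beta$-names $(\dot x^\beta_\xi:\xi<\omega_1)$ enumerating $\mathcal P(\omega)\cap V_\beta$. For each $\beta$ and $\xi$, fix a maximal antichain deciding whether $\dot x^\beta_\xi\in\dot{\mathcal H}$. By the $\aleph_2$-cc, there is $\varphi(\beta)<\omega_2$ such that all the antichains associated with $\beta$ lie in $\mathbb P_{\varphi(\beta)}$.

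The model $V_\beta$ contains only $\aleph_1$ sequences of infinite subsets of $\omega$, or of block families. So in $V[G]$ there is $\psi(\beta)<\omega_2$ such that each of these sequences has a witness to the relevant hitting property in $\mathcal H\cap V_{\psi(\beta)}$.

Let $\alpha<\omega_2$ have cofinality $\omega_1$ and be closed under $\varphi$ and $\psi$. Every real of $V_\alpha$ appears at an earlier stage. Hence $\mathcal H\cap V_\alpha$ can be computed from $G_\alpha$ and the antichains, and it contains a witness for every sequence in $V_\alpha$. $\square$

The next claim is the form of Miller's argument ([Mi]) that we need.

**Claim C.3:** Suppose that $\beta<\omega_2$, that $B,\mathcal K\in V_\beta$, and that $\mathcal K$ is block-hitting on $B$ in $V_\beta$. Then there is a weight $w$ such that, in $V[G]$, every subset of $B$ in $\mathrm{Sum}(w)$ is almost included in a member of $\mathcal K$.

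**Proof:** Let $J_n=[\ell_\beta(n-1),\ell_\beta(n))$, and put $w(x)=1/(n+1)$ for $x\in J_n$. Let $C\subseteq B$ be in $\mathrm{Sum}(w)$. After removing finitely many points, we may assume that the total weight of $C$ is at most $1$. Then $|C\cap J_n|\le n+1$ for all $n$.

Let $E_n$ be the set of subsets of $B\cap J_n$ of size at most $n+1$. The sequence $(E_n:n<\omega)$ is in $V_{\beta+1}$. By the Laver property there is $(W_n:n<\omega)\in V_{\beta+1}$ with $C\cap J_n\in W_n\subseteq E_n$ and $|W_n|\le2^n$. The set $C'=\bigcup_n\bigcup W_n$ belongs to $V_{\beta+1}$ and satisfies
$$C\subseteq C'\subseteq B,\qquad|C'\cap\ell_\beta(n)|\le(n+1)^2\,2^n.$$
By Theorem A(b), applied over $V_\beta$, the set $C'$ is almost included in a member of $\mathcal K$. $\square$

Now let $\mathcal H$ be $\omega$-hitting, and take $\alpha$ as in Observation C.2. Define
$$f(x)=\ell_\alpha(x+2),$$
and let $\mathcal K$ be the family of all $f$-sparse sets in $V_{\alpha+1}$.

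If $x\ge\ell_\alpha(n-1)$, then $x\ge n-1$ and so $f(x)\ge\ell_\alpha(n+1)$. An $f$-sparse set therefore has at most one point in each interval $[\ell_\alpha(n-1),\ell_\alpha(n+1))$. By Theorem A(a), applied over $V_\alpha$ to $\mathcal H\cap V_\alpha$, every member of $\mathcal K$ is almost included in a member of $\mathcal H$.

Let $B\in V[G]$ be any $f$-sparse set, and choose $\beta$ with $\alpha+1<\beta<\omega_2$ and $B\in V_\beta$. Every block family consisting of subsets of $B$ is an $f$-family. By Fact C.1(b) and Theorem B, with $V_{\alpha+1}$ as the ground model, $\mathcal K$ is block-hitting on $B$ in $V_\beta$. Claim C.3 now gives a weight $w$ such that every subset of $B$ in $\mathrm{Sum}(w)$ is almost included in a member of $\mathcal K$, and hence in a member of $\mathcal H$. This proves Theorem C. $\square$

## Corollaries of Theorem C

We next apply Theorem C to ideals. The notions of weight, $\omega$-hitting and block-hitting make sense on any countably infinite set, so the results apply to the restrictions $\mathcal I{\restriction}X=\mathcal I\cap\mathcal P(X)$ as well.

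**Observation:** For every weight $w$ there is a partition of $\omega$ into finite intervals all of whose selectors are in $\mathrm{Sum}(w)$.

**Proof:** Choose consecutive intervals $J_n$ such that $w\le2^{-n}$ on $J_n$. $\square$

**Theorem D (Laver model):** Every $\omega$-hitting ideal $\mathcal I$ satisfies at least one of the following:

a. $\mathcal{ED}_{fin}\le_{KB}\mathcal I$.

b. There is a positive set $B$ such that $\mathcal I{\restriction}B$ includes a tall summable ideal on $B$.

**Proof:** Let $f$ be given by Theorem C for $\mathcal I$. Partition $\omega$ into consecutive finite intervals $J_n$ such that $f(x)<\min(J_{n+2})$ for all $x\in J_n$. If (a) fails, this partition has a positive selector. Its parts in the even and in the odd intervals are both $f$-sparse, and one of them, say $B$, is positive. Theorem C gives a weight $w$ with $\mathrm{Sum}(w)\cap\mathcal P(B)\subseteq\mathcal I$. In particular $B\notin\mathrm{Sum}(w)$, so (b) holds. $\square$

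We can now prove the hereditary form of the dichotomy.

**Theorem E (Laver model):** An ideal $\mathcal I$ is $Q^+$ if and only if there is no positive set $X$ for which $\mathcal I{\restriction}X$ is $\omega$-hitting. In particular, no $\omega$-hitting ideal is $Q^+$.

**Proof:** Suppose that $X$ is positive and $\mathcal I{\restriction}X$ is $\omega$-hitting. By Theorem D and the observation, some positive subset of $X$ has a partition into finite sets all of whose selectors are in $\mathcal I$. So $\mathcal I$ is not $Q^+$.

The converse holds in ZFC. Let $X$ be positive, and let $(X_n:n<\omega)$ be infinite subsets of $X$ witnessing that $\mathcal I{\restriction}X$ is not $\omega$-hitting. Any partition of $X$ into finite sets has a selector that meets each $X_n$ in an infinite set, and such a selector is positive. $\square$

**Corollary:** The existence of an $\omega$-hitting $Q^+$ ideal is independent of ZFC, and so is the existence of an $\omega$-hitting weakly selective ideal.

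**Proof:** Weakly selective ideals are $Q^+$, so neither kind exists in the Laver model. Under CH there is a selective ultrafilter, and its dual ideal is weakly selective. This ideal is also $\omega$-hitting: given infinite sets $X_n$, split $\omega$ into two sets that both meet every $X_n$ in an infinite set, and take the one that is not in the ultrafilter. $\square$

Call an ideal *rapid*$^+$ if for every weight $w$, every positive set has a positive subset in $\mathrm{Sum}(w)$. This class contains the $Q^+$ ideals and also $\mathcal{ED}_{fin}$. Clause (b) of Theorem D is impossible for such an ideal. Since every ideal above $\mathcal{ED}_{fin}$ is $\omega$-hitting, by the second half of the proof of Theorem E, we get:

**Corollary (Laver model):** A rapid$^+$ ideal $\mathcal I$ is $\omega$-hitting if and only if $\mathcal{ED}_{fin}\le_{KB}\mathcal I$. $\square$

For the two classes of ideals considered in [DFGH], one Laver real suffices. Together with the observation, the next theorem recovers the two results of that paper quoted in the introduction. We shall also need it in the last section.

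**Theorem F (Laver model):** Every ideal that is block-hitting on $\omega$ includes a tall summable ideal. This applies to all tall $P$-ideals and all non-meager ideals.

**Proof:** The first statement follows from Observation C.2 and Claim C.3 with $B=\omega$. For the second, let $(Y_n:n<\omega)$ be block families.

Suppose that $\mathcal I$ is a tall $P$-ideal. Each $Y_n$ has an infinite subfamily whose members all have the same size. Applying tallness to their first elements, then to their second elements, and so on, we get an infinite $Y_n'\subseteq Y_n$ with $\bigcup Y_n'\in\mathcal I$. A member of $\mathcal I$ that almost includes all of these unions is as required.

Suppose that $\mathcal I$ is non-meager. Choose consecutive finite intervals $J_k$ such that $J_k$ includes a member of $Y_n$ for each $n\le k$. By [Ta], for every partition of $\omega$ into finite intervals, a non-meager ideal contains the union of infinitely many of them. Such a union of the $J_k$ is as required. $\square$

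## Passing to topological spaces

We conclude by translating Theorem E into a statement about convergence. Let $Z$ be a $T_1$ space.

- $Z$ has the *Pytkeev property* ([MT]) if whenever $z\in\overline M\setminus M$, there is a countable family of infinite subsets of $M$ such that every neighbourhood of $z$ includes one of them.
- $Z$ is $q^+$ if whenever $M$ is countable and $z\in\overline M\setminus M$, every partition of $M$ into finite sets has a selector whose closure contains $z$.
- $Z$ has *countable strong fan tightness* ([Sa]) if whenever $z\in\bigcap_i\overline{M_i}$, there are $x_i\in M_i$ such that $z\in\overline{\{x_i:i<\omega\}}$.

**Theorem G (Laver model):** For every $T_1$ space $Z$:

a. $Z$ has the Pytkeev property if and only if it is countably tight and $q^+$.

b. If $Z$ has countable strong fan tightness, then it has the Pytkeev property.

**Proof:** Both the Pytkeev property and countable strong fan tightness imply countable tightness. So we may assume that $Z$ is countably tight, and it is enough to consider countable sets $M$. For countable $M$ and $z\in\overline M\setminus M$, let
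$$\mathcal I_{z,M}=\{C\subseteq M:z\notin\overline C\}.$$
This is an ideal on $M$, and its restrictions to positive sets are of the same form. The space is $q^+$ exactly when all of these ideals are $Q^+$.

The ideal $\mathcal I_{z,M}$ is generated by the sets $M\setminus U$, where $U$ is a neighbourhood of $z$. So it fails to be $\omega$-hitting exactly when there are infinite sets $X_n\subseteq M$ such that every neighbourhood of $z$ almost includes some $X_n$. By passing to the cofinite subsets of the $X_n$, we see that $Z$ has the Pytkeev property exactly when none of the ideals $\mathcal I_{z,M}$ is $\omega$-hitting. Clause (a) now follows from Theorem E.

For clause (b), it remains to show that $Z$ is $q^+$. Fix $z$ and $M$ as above, and a partition of $M$ into finite sets. Given a weight $w$ on $M$, apply strong fan tightness to the sets $\{x\in M:w(x)<2^{-i}\}$. This yields a positive set in $\mathrm{Sum}(w)$. By Theorem F, $\mathcal I_{z,M}$ is therefore not block-hitting on $M$. So there are block families $Y_n$ of subsets of $M$ such that every subset of $M$ that includes infinitely many members of each $Y_n$ is positive.

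Choose sets $F_{i,n,j}\in Y_n$ for $i,n,j<\omega$, one at a time, so that no piece of the partition meets two of them. This is possible because each step has to avoid only finitely many points. The sets $M_i=\bigcup_{n,j}F_{i,n,j}$ are positive, so there are $x_i\in M_i$ with $z\in\overline{\{x_i:i<\omega\}}$. No piece meets two different sets $M_i$, and hence $\{x_i:i<\omega\}$ is a selector. $\square$

Both clauses of Theorem G fail under CH, as witnessed by the subspace $\omega\cup\{\mathcal U\}$ of $\beta\omega$ for a selective ultrafilter $\mathcal U$.
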